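\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Holonomy classes of almost flat manifolds]
{The holonomy class of an almost flat manifold with cyclic or
quaternionic holonomy vanishes in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

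\begin{abstract}
Davis and Fang asked whether the holonomy map $h:M\to BG$ of an almost flat
manifold is null-bordant. This paper studies the oriented question. For a fixed
group $G$ with cyclic or quaternionic Sylow subgroups, the integral class
$h_*[M]$ can be nonzero in only finitely many dimensions. If $G$ has odd prime
order $p$, these dimensions are exactly $p,p+2,\dots,2p-3$ and $3p-2$. The
bordism class, however, can be nonzero in every odd dimension at least $p$, and
we give a sharp bound for its order. The proofs apply Adams operations to the
flat tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

A closed connected manifold is {\em almost flat} if it carries Riemannian
metrics of diameter one with arbitrarily small sectional curvature. By theorems
of Gromov \cite{Gr} and Ruh \cite{Ru}, such a manifold $M$ is the quotient of a
nilmanifold by a free affine action of a finite group $G$ with faithful linear
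part. The group $G$ is the {\em holonomy group}, and the covering is classified
by the {\em holonomy map} $h:M\to BG$. We always assume that $n=\dim M$ is
positive. When $M$ is oriented, we call $h_*[M]\in H_n(BG;\Z)$ the
{\em holonomy class}.

Farrell and Zdravkovska \cite{FZ}, and independently Yau, conjectured that $M$
is always a boundary. This was known for flat manifolds by work of Hamrick and
Royster \cite{HR}. Davis and Fang \cite{DF} proved it when the Sylow
$2$-subgroup of $G$ is cyclic or generalized quaternionic. They also raised a
finer question, their Problem (b).

\vskip 2mm
\noindent{\bf Problem.} Does $[M,h]$ vanish in the bordism of $BG$?
\vskip 2mm

Han, Huang, Liu, Qian, Tang and Wan \cite{HH} recently proved the conjecture in
full. Their Theorem 1.2 states that
\begin{equation}\label{mod2}
h_*[M]=0\quad\text{in } H_n(BG;\F_2)
\end{equation}
for every almost flat manifold, and this also answers the Problem positively in
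unoriented bordism. The oriented case is different. Let $p$ be an odd prime.
Gilkey, Miatello and Podest\'a \cite{GMP} showed that the reduced bordism class
vanishes for flat spin manifolds with holonomy $\Z/p$. But
\cite[Theorem 1.6]{HH} gives almost flat manifolds with nonzero holonomy class:
one with holonomy $\Z/4$ in dimension three, and one with holonomy $\Z/p$ in
each odd dimension from $p$ to $2p-3$.

One might expect such examples to continue into all higher odd dimensions. They
do not. There is exactly one further dimension.

\begin{theorem}\label{main}
Let $p$ be an odd prime, and let $M$ be an oriented almost flat $n$-manifold
whose holonomy group $G$ has a cyclic Sylow $p$-subgroup $P$. If $h_*[M]\neq0$
in $H_n(BG;\F_p)$, then $P$ has order $p$ and
\begin{equation}\label{list}
n\in\{p,\,p+2,\,\dots,\,2p-3\}\cup\{3p-2\}.
\end{equation}
Each of these dimensions occurs, with $G=\Z/p$.
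\end{theorem}

Thus the dimensions are $3$ and $7$ for $p=3$, and $5$, $7$ and $13$ for $p=5$.
In high dimensions the vanishing holds integrally, at the prime $2$ as well.

\begin{theorem}\label{integral}
Let $p$ be any prime, and let $M$ be an oriented almost flat $n$-manifold.
Suppose that a Sylow $p$-subgroup of the holonomy group is cyclic or generalized
quaternionic of order $p^k$. If $n\ge10kp^k$, then the $p$-primary part of the
holonomy class is zero. In particular, for a fixed holonomy group with periodic
cohomology, the holonomy class vanishes in all sufficiently large dimensions.
\end{theorem}

The class $[M,h]$ in the oriented bordism group $\Omega_n(BG)$ behaves in the
opposite way. Write $v$ for the $p$-adic valuation, normalized by $v(p)=1$.

\begin{theorem}\label{bordism}
Let $M$ be an oriented almost flat $n$-manifold whose holonomy group $G$ has odd
prime order $p$. Let $a$ be the dimension of the fixed subspace of the holonomy
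representation.
\begin{enumerate}
\item If $n$ is even, then $[M,h]=0$. If $n$ is odd, then $n\ge p$ and the order
of $[M,h]$ divides $p^{1+v(a+1)}$.
\item For every odd $n\ge p$ there is such a manifold with $a=n-p+1$ for which
the order is exactly $p^{1+v(a+1)}$.
\end{enumerate}
\end{theorem}

So for holonomy $\Z/p$ the oriented Problem has a negative answer precisely in
the odd dimensions $n\ge p$, and every power of $p$ occurs as the order of
$[M,h]$.

The method is that of Adams \cite{Ad} and of the Adams--Atiyah proof \cite{AA}
of the Hopf invariant one theorem. The examples are circle bundles over tori,
analyzed through the fixed points in the disk bundle, as in \cite{HH}. We
compute their classes in $K$-homology in every dimension. Bernoulli numbers
enter, as they do in Deninger and Singhof's calculation \cite{DS} of the
$e$-invariants of Heisenberg manifolds. These results do not settle the oriented
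Problem for general holonomy: the argument needs a free action of the Sylow
subgroup on a sphere.

Theorem \ref{main} has the following geometric form.

\begin{corollary}\label{lens}
Let $p$ be an odd prime. There is an almost flat $n$-manifold with holonomy
$\Z/p$ whose holonomy homomorphism is induced by a degree one map to a lens
space if and only if $n$ belongs to the list \eqref{list}.
\end{corollary}

\section{Cyclic or quaternionic holonomy classes vanish in high dimensions}

Write $M=\Gamma\bs L$, where $L$ is a simply connected nilpotent Lie group and
$\Gamma\subset L\rtimes\aut(L)$. The subgroup $N=\Gamma\cap L$ is a lattice in
$L$, and $G=\Gamma/N$ acts freely on the nilmanifold $X=N\bs L$ with quotient
$M$. The {\em holonomy representation} $V$ is the Lie algebra of $L$, on which
$G$ acts faithfully. We use the same letter for a representation and for the
flat bundles associated to it. By \cite[Lemma 2.4]{DF},
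\begin{equation}\label{flat}
TM\cong X\times_GV .
\end{equation}
If $M$ is oriented, then $G$ preserves an orientation of $V$. The representation
$V$ is defined over $\Q$, since it is isomorphic to the sum of its lower central
quotients, and $N$ determines an invariant lattice in each of these.

\begin{lemma}\label{sylow}
Let $M$ be oriented and let $P$ be a Sylow $p$-subgroup of $G$. The $p$-primary
part of the holonomy class of $M$ vanishes if and only if the holonomy class of
$X/P$ vanishes. The same equivalence holds for their reductions modulo $p$.
\end{lemma}

\begin{proof}
The transfer carries the class of $M$ to the class of $X/P$, which lies in a
$p$-group. The inclusion of $P$ in $G$ carries the class of $X/P$ to $[G:P]$
times the class of $M$.
\end{proof}

Now let $P$ be a cyclic or generalized quaternionic group of order $q=p^k>2$.
Let $n=2d-1$, with $d$ even in the quaternionic case. Then $P$ has a unitary
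representation $W$ of complex dimension $d$ which is free on the unit sphere.
Put $Y=S(W)/P$. The space $BP$ is obtained from $Y$ by attaching cells of
dimension greater than $n$, and $[Y]$ generates $H_n(BP;\Z)\cong\Z/q$. Hence a
map $h:M\to BP$ from a closed oriented $n$-manifold can be deformed to a map
$f:M\to Y$, and
\[
h_*[M]=\deg f \pmod q .
\]

For a complex vector bundle $F$ we use the $K$-theory Thom class $U_F$ whose
Euler class is $e(F)=\sum_i(-1)^i\Lambda^iF$. Recall from \cite{At1} that
$K^0(Y)=R(P)/(e(W))$, where $R(P)$ is the complex representation ring. We regard
elements of $R(P)$ as characters, and extend $v$ to the field of $q$-th roots of
unity.

All of our vanishing results come from the next lemma.

\begin{lemma}\label{key}
Let $f:M\to Y$ be a map from a closed oriented $n$-manifold. Suppose that
$TM\cong f^*V$ for an oriented real representation $V$ of $P$, and put
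$m(g)=(\dim V^g+1)/2$. Then there is $y\in R(P)$ such that $y(1)=\pm\deg f$ and,
for every $g\ne1$,
\begin{equation}\label{estimate}
v(y(g))\ \ge\ v\big(e(W)(g)\big)-k-v(m(g)).
\end{equation}
If $V\oplus\R$ is a complex representation, then $y$ can be chosen to represent
the Poincar\'e dual of the image in $K_1(Y)$ of the fundamental class of the
stably complex manifold $M$.
\end{lemma}

\begin{proof}
Let $E=V\oplus\R$. Since $H^3(BP;\Z)=0$, this oriented representation lifts to
$\mathrm{Spin}^c(2d)$. By the equivariant Thom isomorphism \cite{At2}, the
compactly supported group $K_P(E)$ is a free $R(P)$-module on one generator
$U_E$. If $E$ is complex, we take the complex Thom class.

Let $\ell=1+q$. The Adams operation $\psi^\ell$ is the identity on the
representation ring of every subgroup of $P$. Define
$\theta_E,\theta_W\in R(P)$ by
\[
\psi^\ell U_E=\theta_EU_E,\qquad \psi^\ell U_W=\theta_WU_W.
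\]
We compute their values at $g\neq 1$. As $E$ is oriented and even-dimensional,
it has a $g$-invariant complex structure. Over the group $\langle g\rangle$, the
class $U_E$ is a unit multiple of the complex Thom class, and this unit is fixed
by $\psi^\ell$. Therefore
\[
\theta_E(g)=\prod_\omega(1+\omega+\dots+\omega^{\ell-1}),
\]
where $\omega$ runs over the $d$ eigenvalues of $g$. A factor equals $\ell$ if
$\omega=1$ and equals $1$ otherwise. The same formula applies to $W$, so
\begin{equation}\label{theta}
\theta_E(g)=\ell^{m(g)},\qquad\theta_W(g)=1 .
\end{equation}
Note that $m(g)$ is an integer between $1$ and $d$.

Lift $f$ to an embedding of $M$ in the total space of the bundle $E\oplus\C^s$
over $Y$, with $s$ large. Since $TM\oplus\R\cong f^*E$ and
$TY\oplus\R\cong W$, the normal bundle is isomorphic to $f^*W\oplus\C^s$.
Extension by zero from a tubular neighborhood is a homomorphism of compactly
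supported $K$-groups. It is linear over $K^0(Y)$ and commutes with $\psi^\ell$.
It sends the Thom class $U_WU_{\C^s}$ of the normal bundle to $yU_EU_{\C^s}$ for
some $y\in R(P)$. This is the usual construction of the pushforward $f_!(1)$. In
particular $y(1)=\pm\deg f$, and the last assertion of the lemma holds.

Applying $\psi^\ell$ gives $\ell^s\theta_Wy=\ell^s\theta_Ey$ in $K^0(Y)$. Thus
$\ell^s(\theta_E-\theta_W)y$ is a multiple of $e(W)$ in $R(P)$. Evaluate at $g$
and use \eqref{theta}. Since $q>2$, we have $v(\ell^m-1)=k+v(m)$ for every
$m\ge1$, and \eqref{estimate} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
By Lemma \ref{sylow} we may assume that the holonomy group is the $p$-group $P$,
of order $q=p^k>1$. If $n$ is even, then $H_n(BP;\Z)=0$. If $q=2$, or if $P$ is
quaternionic and $n\equiv1\pmod4$, then $H_n(BP;\Z)$ is killed by $2$. It
therefore injects into $H_n(BP;\F_2)$, and \eqref{mod2} applies.

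In the remaining cases we use \eqref{flat} and Lemma \ref{key}. For $g\ne1$, the
number $e(W)(g)$ is a product of $d$ factors $1-\omega$, where $\omega\neq1$ is
a $q$-th root of unity. Each factor has valuation at least $1/q$. Hence
\[
v(y(g))\ge d/q-k-\log_pd .
\]
We have $d\ge5kq$, and the right side increases with $d$ in this range. At
$d=5kq$ it equals $3k-\log_p(5k)$, which is at least $k$ because $5k\le q^2$.
So the integer $\sum_{g\ne1}y(g)$ is divisible by $q$. The sum of any virtual
character over all of $P$ is also divisible by $q$. Therefore $q$ divides
$y(1)=\pm\deg f$.
\end{proof}

\begin{remark}
The second paragraph of this proof used only \eqref{flat}. It applies to every
closed oriented manifold of such a dimension whose tangent bundle is associated
to a principal $P$-covering.
\end{remark}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
Again we may assume $G=P$, of order $p^k>1$. The hypothesis implies that $n$ is
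odd and that $f:M\to Y$ has degree prime to $p$. Let $C\subset P$ be the
subgroup of order $p$, with generator $g$. A faithful rational representation of
$P$ contains the field of $p^k$-th roots of unity, which has dimension
$p^{k-1}(p-1)$ and has no nonzero vector fixed by $g$. So $V^g$ has codimension
$j(p-1)$ for an integer $j\ge p^{k-1}$.

The map $f$ lifts to a map $X/C\to S(W)/C$ of the same degree. Apply Lemma
\ref{key} to this map and the group $C$, and put $m=m(g)$. The difference
$y(g)-y(1)$ has positive valuation, so $v(y(g))=0$. Also $e(W)(g)$ has valuation
$d/(p-1)$. Thus \eqref{estimate} becomes
\begin{equation}\label{ineq}
d=m+\frac{j(p-1)}2\ \le\ (p-1)\big(1+v(m)\big).
\end{equation}
For $i\ge2$ the binomial theorem gives $p^i>(p-1)(1+i)$, so $v(m)\le1$. If
$v(m)=0$, then \eqref{ineq} forces $j=1$ and $1\le m\le(p-1)/2$. If $v(m)=1$, it
forces $j=1$ and $m=p$. In both cases $k=1$, and $n=2m+p-2$ belongs to the list
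\eqref{list}.
\end{proof}

\section{Quotients of Heisenberg manifolds attain the bounds}

In this section $G=\langle g\rangle$ has odd prime order $p$. Let
$\zeta=e^{2\pi i/p}$, let $\chi$ be the character with $\chi(g)=\zeta$, and let
$Y_d=S(d\chi)/G$. Poincar\'e duality identifies $K_1(Y_d)$ with
$R(G)/((1-\chi)^d)$, and the inclusion $Y_d\subset Y_{d+1}$ induces
multiplication by $1-\chi$. Passing to the limit gives an isomorphism of
$R(G)$-modules
\[
K_1(BG)\cong\Z[\zeta,1/p]/\Z[\zeta]=\Q_p(\zeta)/\Z_p[\zeta],
\]
under which $y\in K_1(Y_d)$ maps to $y(g)/(1-\zeta)^d$.

\begin{definition}
Let $M$ be a closed stably complex manifold of odd dimension, with a map
$h:M\to BG$. We write $\alpha(M)\in\Q_p(\zeta)/\Z_p[\zeta]$ for the image of its
$K$-homology fundamental class $[M]_K$. It depends only on the class of $(M,h)$
in complex bordism.
\end{definition}

If $\dim M=2d-1$, we can deform $h$ to $f:M\to Y_d$, and then
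\begin{equation}\label{alpha}
\alpha(M)=\frac{y(g)}{(1-\zeta)^d},\qquad y=f_!(1).
\end{equation}
Here $y(g)\equiv\pm\deg f$ modulo $1-\zeta$. So $h_*[M]\ne0$ in $H_n(BG;\Z)$ if
and only if $\alpha(M)$ has a pole of order exactly $d$ at the prime $1-\zeta$.

For flat tangent bundles, $\alpha$ also determines the order of the bordism
class. That $K$-theory detects the complex bordism of $BG$ is well known (see
Wilson \cite{Wi}), and we include the argument.

\begin{lemma}\label{order}
Suppose that the stable complex structure of $M$ comes from an isomorphism
$TM\oplus\R\cong h^*E$, where $E$ is a complex representation of $G$. Then
$[M,h]\in\Omega_n(BG)$ has the same order as $\alpha(M)$.
\end{lemma}

\begin{proof}
The Hattori--Stong theorem \cite{Ha,St} says that $MU_*\to K_*(MU)$ is a split
injection of free abelian groups. Consider the reduced Atiyah--Hirzebruch
spectral sequences of $BG$ for $MU$ and for $K\wedge MU$. Both lie in odd total
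degrees, so they collapse, and the map between their $E^2$-terms is injective.
Hence
\[
MU_n(BG)\to K_1(BG)\otimes K_0(MU)
\]
is injective for odd $n$. The coordinates of the image of $[M,h]$ have the form
$h_*(c\cap[M]_K)$, where $c$ is a $K$-theory characteristic class of $M$. In our
case $c$ is pulled back from $R(G)$, so each coordinate is an $R(G)$-multiple of
$\alpha(M)$. An integer that kills $\alpha(M)$ therefore kills $[M,h]$ in complex
bordism, and hence in oriented bordism.

Conversely, oriented and spin bordism agree after inverting $2$. The spin
orientation of $K$-theory thus gives a homomorphism
$\Omega_n(BG)\to K_1(BG)[1/2]=K_1(BG)$. The resulting Thom class of the bundle
$E$ over $Y_d$ differs from the complex one by a unit of $K^0(Y_d)[1/2]$, and
this ring is a quotient of $R(G)[1/2]$. So the image of $[M,h]$ generates the
same $R(G)$-module as $\alpha(M)$. An integer that kills $[M,h]$ therefore kills
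$\alpha(M)$.
\end{proof}

We now construct the examples. Fix $m\ge1$ and put
$A=\Z[\zeta]\oplus\Z^{2m-2}$. Let $g$ act by $\zeta$ on the first summand and
trivially on the second. Let $B$ be the orthogonal sum of the form
\[
(x,x')\longmapsto\frac1p\,
\tr_{\Q(\zeta)/\Q}\big((\zeta-\zeta^{-1})\,x\,\overline{x'}\big)
\]
on $\Z[\zeta]$ and the standard symplectic form on $\Z^{2m-2}$. Then $B$ is
alternating and $G$-invariant. It takes integer values, because the trace maps
$(1-\zeta)\Z[\zeta]$ into $p\Z$. Put $A_\R=A\otimes\R$, and give
$L=A_\R\times\R$ the product
\[
(w,t)(w',t')=(w+w',\ t+t'+B(w,w')).
\]
The subgroup $N=A\times\Z$ is a lattice, and $X_m=N\bs L$ is a principal circle
bundle over the torus $T=A_\R/A$.

Choose an integer $s$ such that $s/2$ is a quadratic nonresidue modulo $p$. The
affine map
\[
\gamma(w,t)=(gw,\ t+s/p)
\]
normalizes $N$, and its $p$-th power lies in $N$. It defines an action of $G$ on
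$X_m$ by bundle automorphisms.

\begin{lemma}\label{free}
The fixed set of $G$ in $T$ consists of $p$ parallel tori $T_x$, $x\in\Z/p$, of
dimension $2m-2$. Over $T_x$ the generator rotates the fibers by
$\zeta^{r(x)}$, where $r(x)=s-2x^2$. Consequently $G$ acts freely on $X_m$, and
$M_m=X_m/G$ is an almost flat manifold of dimension $2m+p-2$ with holonomy $G$
and $a=2m-1$.
\end{lemma}

\begin{proof}
The fixed points in $T$ are represented by $w=(x/(\zeta-1),w_0)$, with $x$ an
integer modulo $p$ and $w_0\in\R^{2m-2}$. For such $w$ we have $gw-w\in A$ and
\[
\gamma(w,t)=(gw-w,\,0)\cdot\big(w,\ t+s/p+B(w,gw)\big).
\]
Moreover
\[
B(w,gw)=\frac{x^2}p\tr\Big(\frac{1+\zeta^{-1}}{1-\zeta}\Big)
=\frac{x^2}p\tr\Big(\frac2{1-\zeta}+\zeta^{-1}\Big)=\frac{(p-2)x^2}p .
\]
This gives the rotation. By the choice of $s$, no $r(x)$ is divisible by $p$, so
the action is free. The linear part of $\gamma$ has order $p$ and fixes exactly
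$\R^{2m-2}\oplus\R$.
\end{proof}

Write $A_\R=U\oplus\C^{m-1}$, where $U=\Z[\zeta]\otimes\R$ is a complex
representation of dimension $(p-1)/2$ with $U^G=0$. Let $\lambda$ be the complex
line bundle over $T$ whose circle bundle is $X_m$. The disk bundle $D$ of
$\lambda$ is an almost complex $G$-manifold, with tangent bundle
$A_\R\oplus\lambda$. Over $X_m=\partial D$ the bundle $\lambda$ is equivariantly
trivial. So $M_m$ has a stable complex structure as in Lemma \ref{order}, with
$E=A_\R\oplus\C$.

\begin{lemma}\label{compute}
Up to multiplication by a unit of $\Z_p[\zeta]$,
\begin{equation}\label{formula}
\alpha(M_m)=\frac1{pm}\sum_{b=1}^{p-1}\Big(\frac bp\Big)\,b^m\zeta^{sb},
\end{equation}
where $\big(\frac bp\big)$ is the Legendre symbol.
\end{lemma}

\begin{proof}
The fixed set of $G$ in $D$ is the union of the tori $T_x$ in the zero section,
with normal bundles $F_x=U\oplus\lambda|_{T_x}$. Remove invariant tubular
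neighborhoods of these tori and divide by $G$. The result is a complex bordism
over $BG$, so
\[
\alpha(M_m)=\sum_x\alpha\big(S(F_x)/G\big).
\]

Each term is given by the usual fixed point expression, which we verify. The
element $1-\chi^u$ generates the same ideal as $1-\chi$ whenever $p\nmid u$, and
reduced classes in $K^0(T_x)$ are nilpotent. So for large $i$ we can write
$(1-\chi)^i=\eta\,e(F_x)$ with $\eta\in K^0(T_x)\otimes R(G)$. In
$Z=S(F_x\oplus i\chi)/G$, the submanifolds $S(F_x)/G$ and $T_x\times Y_i$ are
zero sets of transverse sections of $i\chi$ and $F_x$ respectively. Hence in
$K_1(T_x\times BG)$,
\[
[S(F_x)/G]_K=(1-\chi)^i\cap[Z]_K=\eta\cap[T_x\times Y_i]_K .
\]
Project to $BG$ and apply the Riemann--Roch formula to the torus. This gives
\[
\alpha\big(S(F_x)/G\big)=\pm\int_{T_x}\frac{\ch\eta(g)}{(1-\zeta)^i}
=\pm\frac1{e(U)(g)}\int_{T_x}\frac1{1-\zeta^{r(x)}e^{c}},
\]
where $c=c_1(\lambda)$. On each $T_x$ the class $c$ is, up to sign, twice the
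standard symplectic class. So $\int_{T_x}c^{m-1}=\pm2^{m-1}(m-1)!$. None of
these signs depends on $x$.

Let $B_i(\,\cdot\,)$ be the Bernoulli polynomials and $B_i=B_i(0)$ the Bernoulli
numbers. For a primitive $p$-th root of unity $\omega$,
\[
\frac1{1-\omega e^z}=\sum_{b=0}^{p-1}\frac{\omega^be^{bz}}{1-e^{pz}}
=-\sum_{b=0}^{p-1}\omega^b\sum_{i\ge0}B_i(b/p)\frac{(pz)^{i-1}}{i!}.
\]
Taking the coefficient of $z^{m-1}$ and summing over $x$, we obtain
\begin{equation}\label{sum}
\alpha(M_m)=\pm\frac{2^{m-1}}{pm\;e(U)(g)}
\sum_{b=0}^{p-1}p^mB_m(b/p)\sum_x\zeta^{b\,r(x)} .
\end{equation}

We use two estimates: $v(B_i)\ge-1$, by the von Staudt--Clausen theorem, and
$i-v(i)\ge2$ for $i\ge2$. Together with $B_1=-1/2$, they show that
\begin{equation}\label{bern}
p^iB_i/i\in p\Z_p\qquad\text{for all }i\ge1 .
\end{equation}
The number $e(U)(g)$ has valuation $1/2$. For $b=0$ the inner sum in \eqref{sum}
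is $p$, so by \eqref{bern} that term lies in $\Z_p[\zeta]$ and can be dropped.
For $b\ne0$ the inner sum is
\[
\zeta^{sb}\Big(\frac{-2b}p\Big)\sum_x\zeta^{x^2}.
\]
The Gauss sum $\sum_x\zeta^{x^2}$ also has valuation $1/2$, so its ratio to
$e(U)(g)$ is a unit. Finally, by \eqref{bern},
\[
p^mB_m(b/p)=b^m+m\sum_{i=1}^m\binom{m-1}{i-1}\frac{p^iB_i}i\,b^{m-i}
\equiv b^m\pmod{pm\Z_p}.
\]
Substituting in \eqref{sum} gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bordism}]
(i) The manifold $M$ has a parallelizable cover of odd degree. Its
Stiefel--Whitney and Pontryagin numbers therefore vanish, and it is an oriented
boundary. The reduced oriented bordism of $BG$ is zero in even degrees, by the
Atiyah--Hirzebruch spectral sequence. So $[M,h]=0$ if $n$ is even.

Let $n=2d-1$. Since $n-a$ is a positive multiple of $p-1$, the number $a$ is odd
and $n\ge p$. The representation $V\oplus\R$ is complex. Lemma \ref{key}, with
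$W=d\chi$, and \eqref{alpha} show that $p^{1+v(a+1)}\alpha(M)=0$. Now apply
Lemma \ref{order}.

(ii) Take $M=M_m$, where $n=2m+p-2$, so that $a+1=2m$. The elements
$\zeta^{sb}$ with $1\le b\le p-1$ form a basis of $\Z_p[\zeta]$ over $\Z_p$, and
their coefficients in the sum in \eqref{formula} are units. Thus $\alpha(M_m)$
has order exactly $p^{1+v(m)}$. By Lemma \ref{order}, so does $[M_m,h]$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
The dimensions in \eqref{list} are those of $M_m$ for $1\le m\le(p-1)/2$ and for
$m=p$. For these $m$, put
\[
d=m+\frac{p-1}2,\qquad i_0=(p-1)(1+v(m))-d.
\]
Then $0\le i_0\le p-2$, so $i_0$ is the least $i\ge0$ for which $p-1$ divides
$d+i$. Write $\zeta^s=1+\varpi$, so that $\varpi$ generates the prime
$(1-\zeta)$. By Euler's criterion, the sum in \eqref{formula} is congruent
modulo $p$ to
\[
\sum_{b=1}^{p-1}b^d(1+\varpi)^b\equiv
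\sum_{i=0}^{p-2}\varpi^i\sum_{b=1}^{p-1}b^d\binom bi .
\]
The power sum $\sum_{b=1}^{p-1} b^u$ is $-1$ modulo $p$ if $p-1$ divides $u$,
and is $0$ otherwise. Hence the coefficient of $\varpi^i$ vanishes modulo $p$
for $i<i_0$ and equals $-1/i_0!$ for $i=i_0$. Since $p$ is a unit multiple of
$\varpi^{p-1}$, the sum in \eqref{formula} has a zero of order exactly $i_0$.
So $\alpha(M_m)$ has a pole of order $(p-1)(1+v(m))-i_0=d$. By the criterion
following \eqref{alpha}, the holonomy class of $M_m$ generates
$H_n(BG;\Z)\cong H_n(BG;\F_p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lens}]
The fundamental class of a lens space generates $H_n(BG;\Z)$, so Theorem
\ref{main} shows that the condition is necessary. Conversely, every generator is
the class of a lens space $Y$ with suitable weights. If $h_*[M]\ne0$, choose $Y$
with $[Y]=h_*[M]$ and deform $h$ to a map $M\to Y$. Its degree is congruent to
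$1$ modulo $p$. Changing the map on a ball by a multiple of the covering
$S^n\to Y$ makes the degree one, and does not affect fundamental groups.
\end{proof}

We do not know whether the holonomy class vanishes in all large dimensions when
the holonomy group is $\Z/p\times\Z/p$ with $p$ odd.

\end{document}
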